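# The walk on fractures of a hypertorus: a uniform second-order expansion and an inverse-volume bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lammers proved that the diffusivity $\alpha(p,n)$ of the random walk on periodic height functions tends to $1/(1+2\gcd n)$ when $n$ is fixed and $p\to\infty$. We prove a quantitative version in every dimension $d\ge2$, with constants independent of $n$. For $d=2$ we compute the first correction exactly, which identifies the growth rate of $n$ at which the formula breaks down. We also prove Lammers's conjecture that the diffusivity is much smaller when $p$ and $n$ are comparable: it is then at most a constant divided by the volume of the torus.

## 1. Introduction

Let $p,n\in\mathbb N^d$ have positive entries, and put
$$s=p+n,\qquad V=\prod_{i=1}^d\mathbb Z/s_i\mathbb Z,\qquad \rho_i=n_i/s_i,\qquad k=\gcd n .$$
A *height function* is a map $f:V\to\mathbb R$ with $f(0)\in\mathbb Z$ and $f(x+e_i)-f(x)=2\rho_i-1\pm1$. Two height functions are *neighbours*, written $f\sim g$, if $|f-g|\equiv1$. Let $(X_t)$ be simple random walk for this relation. Under diffusive scaling, $X_t(0)$ converges to a Brownian motion whose variance per unit time is the *diffusivity* $\alpha=\alpha(p,n)$.

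The same construction with increments $\pm1$ defines $\alpha(G)$ for any finite connected bipartite graph $G$.

### Previous results

Boissard, Cohen, Espinasse and Norris [1] proved that $\alpha(G)=2/(|V|+1)$ when $G$ is a path. Espinasse, Guillotin-Plantard and Nadeau [2] computed $\alpha(p,n)$ for $d=1$. For $d\ge2$, the best result I know of is the theorem of Lammers [3, Theorem 1.1]:
$$\lim_{p_1,\dots,p_d\to\infty}\alpha(p,n)=\frac1{1+2k}\qquad\text{for fixed }n. \tag{1}$$
It gives no rate and does not allow $n$ to grow. In [3, §7.1], Lammers conjectures that when the entries of $p$ and $n$ are of the same order, $\alpha$ is "much smaller" and not typically of order $1/(1+2k)$. The later paper [4] computes transition probabilities for the path and does not address these questions.

### New results

For $d\ge2$, let $D=D(n)$ be the $\ell^1$ covering radius of the lattice $\{t\in\prod_i n_i\mathbb Z:\sum_it_i=0\}$ in the hyperplane $\{\sum_i t_i=0\}$. Set
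$$\gamma=\rho_1+\dots+\rho_d,\qquad \beta=D\gamma .$$
We have $k\le D\le\sum_{i\ge2}\operatorname{lcm}(n_1,n_i)$. For the lower bound, consider the point $(k/2,-k/2,0,\dots,0)$. For the upper bound, round each $t_i$ with $i\ge2$ to a multiple of $\operatorname{lcm}(n_1,n_i)$. When $d=2$,
$$\beta=\operatorname{lcm}(n_1,n_2)\Big(\frac{n_1}{s_1}+\frac{n_2}{s_2}\Big).$$

The quantity $\bar\delta$ below is defined in (7). It is the mean separation that two independent fractures need in order not to cross.

**Theorem 1.** *For each $d\ge2$ there are $c_d,C_d>0$ such that, for all $p,n$ with $\beta\le c_d$,*
$$\big|(1+2k)\,\alpha(p,n)-(1-4\bar\delta)\big|\le C_d\beta,\qquad 0\le\bar\delta\le C_d\sqrt\beta .$$
*For $d=2$ and $\beta\le c_2$, with an absolute implied constant,*
$$\alpha(p,n)=\frac{1-2\sqrt{\pi\beta}+O(\beta)}{1+2\gcd n}. \tag{2}$$

For fixed $n$, this gives (1) with error $O((\min_ip_i)^{-1/2})$, and this rate is exact for $d=2$. More generally, $(1+2k)\alpha\to1$ whenever $\beta\to0$, even if $k\to\infty$.

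For $d=2$ this scale is sharp. By (2), among parameters with $\beta$ below a small absolute constant, $(1+2k)\alpha\to1$ if and only if $\beta\to0$. On the $L\times L$ torus, the formula therefore breaks down at $m\asymp L^{1/2}$ for $n=(m,m)$, and at $m\asymp L^{1/3}$ for $n=(m,m+1)$.

**Theorem 2.** *Let $d\ge1$ and $0<\varepsilon\le\frac12$. If $\varepsilon\le\rho_i\le1-\varepsilon$ for all $i$, then*
$$\alpha(p,n)\le \frac{\exp(C_d\,\varepsilon^{-d})}{s_1s_2\cdots s_d}.$$

Since $k\le|V|^{1/d}$, Theorem 2 gives $(1+2k)\alpha=O_{d,\varepsilon}(|V|^{-1+1/d})$. This proves Lammers's conjecture on the size of $\alpha$ for every $d\ge2$, whatever the value of $\gcd n$. The same proof gives the following.

**Theorem 3.** *If every ball of radius $r$ in a finite connected bipartite graph $G$ has at most $K(r+1)^d$ vertices, then $\alpha(G)\le C_{K,d}/|V(G)|$.*

By [1], the order $1/|V|$ in Theorem 3 is optimal. I do not prove a matching lower bound in Theorem 2, or the sharpness of $\bar\delta=O(\sqrt\beta)$ for $d\ge3$. The behaviour between the regimes of Theorems 1 and 2 is also left open.

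Section 3 proves Theorems 2 and 3. Sections 4–7, which are independent of Section 3, prove Theorem 1.

## 2. Preliminaries

### 2.1 Variational bounds

Consider a finite connected graph with root $o$ and an antisymmetric function $a$ on oriented edges, where $|a|\le1-2\varepsilon$ for some $\varepsilon>0$. Height functions satisfy $f(o)\in\mathbb Z$ and $f(y)-f(x)=a(x,y)\pm1$. We use two cases:

* the torus, with $a(x,x+e_i)=2\rho_i-1$;
* a bipartite graph, with $a=0$ and $\varepsilon=\frac12$.

Call $(x,y)$ *rising* for $f$ if $f(y)-f(x)=a(x,y)+1$. Each edge is rising in exactly one direction. Along a rising edge, $f$ increases by at least $2\varepsilon$, and $f-g$ does not decrease for any height function $g$.

The walk is irreducible. Indeed, suppose that $f\ge f'$, $f\ne f'$ and $f-f'$ is even. Among the maximisers of $f-f'$, choose $u$ with $f(u)$ largest. No rising edge leaves $u$, so $f-2\cdot1_{\{u\}}\ge f'$ is a height function. Both it and $f$ are neighbours of $f-1$. Iterating connects $f$ to $f'$, and the general case follows by adding constants.

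Let $\mathbb P$ be the uniform law on ordered pairs $f\sim g$, modulo adding a common integer. It is symmetric in $f,g$, and it is the law of one stationary step of the walk. Conditioning on $f$ means conditioning on its class modulo constants.

Call a function $\psi$ *equivariant* if $\psi(f+1)=\psi(f)+1$, and write $\nabla\psi=\psi(g)-\psi(f)$. The average height is equivariant, with increment
$$M=\frac1{|V|}\sum_x\big(g(x)-f(x)\big).$$
The next lemma is a form of the Dirichlet and Thomson principles; compare [3, Theorem 6.1].

**Lemma 4.** *For every equivariant $\psi$, we have $\alpha\le\mathbb E\operatorname{Var}(\nabla\psi\mid f)$. In particular $\alpha\le\mathbb EM^2$. If $\mathbb E[\theta\mid f]=\mathbb E[\theta\mid g]=0$, then $(\mathbb E[\theta M])^2\le\alpha\,\mathbb E\theta^2$.*

*Proof.* Modulo constants the walk is a finite irreducible chain, and $\mathbb EM=0$. Solving the Poisson equation gives an equivariant $\kappa$ with $\mathbb E[\nabla\kappa\mid f]=0$. By symmetry, $\mathbb E[\nabla\kappa\mid g]=0$ too. The martingale central limit theorem gives $\alpha=\mathbb E(\nabla\kappa)^2$.

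Since $\psi-\kappa$ is invariant under adding constants, $\mathbb E[\theta\nabla\psi]=\mathbb E[\theta\nabla\kappa]$ for every $\theta$ as in the statement. Cauchy–Schwarz gives the last assertion. Taking $\theta=\nabla\kappa$ gives
$$\alpha=\mathbb E\big[\nabla\kappa\,\big(\nabla\psi-\mathbb E[\nabla\psi\mid f]\big)\big],$$
and Cauchy–Schwarz gives the first. ∎

### 2.2 Correlation and concentration

We use two classical inequalities for finite nonempty sets of functions, ordered pointwise.

* **FKG inequality** [5]. If a set is closed under $\vee$ and $\wedge$, then increasing functions are nonnegatively correlated under its uniform law.
* **Holley's inequality** [6, 7]. If $A\wedge B\in\mathcal A$ and $A\vee B\in\mathcal B$ for all $A\in\mathcal A$ and $B\in\mathcal B$, then the uniform law on $\mathcal B$ stochastically dominates the uniform law on $\mathcal A$.

The first bound below follows the martingale argument of Cohn, Elkies and Propp [8]. The second is a refinement needed for tori with very unequal sides.

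**Lemma 5.** *Let $\mathcal H$ be a family of integer-valued functions that is closed under $\vee$, $\wedge$ and adding integers, and is finite modulo constants. Let $H$ be uniform in $\mathcal H$ modulo constants. Suppose that, for some points $x_0,\dots,x_\ell$,*
$$H(x_t)-H(x_{t-1})=c_t+\eta_t,$$
*with $c_t$ deterministic and $\eta_t\in\{0,1\}$. Then $S=\sum_t\eta_t$ satisfies*
$$Ee^{z(S-ES)}\le e^{z^2\ell/8}\quad(z\in\mathbb R),\qquad Ee^{z(S-ES)}\le e^{4z^2ES}\quad(|z|\le\tfrac14).$$

*Proof.* Normalise $H(x_0)=0$ and condition on $\eta_1,\dots,\eta_{t-1}$. Let $\mathcal A_0,\mathcal A_1$ be the sets of remaining functions with $\eta_t=0,1$, and let $q_t$ be the conditional probability of $\mathcal A_1$.

If both sets are nonempty, Holley's inequality applies to $(\mathcal A_0,\mathcal A_1)$ and to $(\mathcal A_1,\mathcal A_0+1)$. Hence the $t$-th increment of the Doob martingale of $S$ is $b_t(\eta_t-q_t)$, with $b_t\in[0,1]$ predictable. Hoeffding's lemma gives the first bound.

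Let $|\lambda|\le\frac12$ and $\nu=\lambda b_t$. Since $e^{\nu-\lambda^2}\le e^{\nu-\nu^2}\le1+\nu$,
$$E\big[e^{\nu(\eta_t-q_t)-\lambda^2\eta_t}\mid\eta_1,\dots,\eta_{t-1}\big]\le e^{-\nu q_t}(1+\nu q_t)\le1 .$$
Therefore $Ee^{(\lambda-\lambda^2)(S-ES)}\le e^{\lambda^2ES}$. Every $z$ with $|z|\le\frac14$ equals $\lambda-\lambda^2$ for some $|\lambda|\le2|z|$, which gives the second bound. ∎

## 3. Proof of Theorems 2 and 3

We choose a test function that depends only on vertices from which all rising paths are short. Using FKG, we then bound its conditional variance by the second moment of a sum of nearly orthogonal terms.

Write $N=|V|$, write $|x-y|$ for graph distance, and let $B(x,r)$ be the ball of radius $r$. In both theorems $|B(x,r)|\le K(r+1)^d$, with $K=2^d$ for the torus. Put
$$R=2/\varepsilon,\qquad b=\max_x|B(x,2R+1)|.$$

**Step 1: concentration.** We have $\mathbb E[f(u)-f(z)]=0$. This follows from translation invariance on the torus, and from the symmetry $(f,g)\mapsto(-f,-g)$ when $a=0$.

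Fix a height function $f_0$ with $f_0(o)=0$. Encode the pairs $f\sim g$ with $f(o)$ even by $\big(\frac{f-f_0}2,\frac{g-f_0-1}2\big)$, viewed as a function on two copies of $V$. This family satisfies the hypotheses of Lemma 5. Applying the lemma along a geodesic gives $\mathbb Ee^{\varepsilon(f(u)-f(z))}\le e^{\varepsilon^2|u-z|/2}$. Hence
$$\mathbb P\big(f(u)-f(z)\ge\varepsilon|u-z|-4\big)\le e^{2-\varepsilon^2|u-z|/2}. \tag{3}$$

**Step 2: the test function.** Define the increasing equivariant functions
$$\psi_z(g)=\max_x\big(g(x)-\varepsilon|x-z|\big),\qquad \psi=\frac1N\sum_z\psi_z .$$
Let $U_u(f)$ be the set of vertices reachable from $u$ along rising paths of $f$, including $u$ itself. Let $\chi_{u,z}(f)$ be the indicator that
$$U_u(f)\subset B(u,R)\qquad\text{and}\qquad f(u)-f(z)\ge\varepsilon|u-z|-2 .$$

Suppose that $g\sim f$ and that $u$ attains the maximum in $\psi_z(g)$. Then for every $x$,
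$$f(x)-\varepsilon|x-z|\le f(u)-\varepsilon|u-z|+2 .$$
Taking $x=z$ gives the second condition. If $x$ ends a rising path of length $t$ from $u$, then $2\varepsilon t\le f(x)-f(u)\le2+\varepsilon t$, so $t\le R$. Thus $\chi_{u,z}(f)=1$.

Applying this to a maximiser for $g'$, we find that any two neighbours $g\le g'$ of $f$ satisfy
$$0\le\psi_z(g')-\psi_z(g)\le\sum_u\chi_{u,z}(f)\big(g'(u)-g(u)\big). \tag{4}$$

**Step 3: a dominating variable.** Put $f^u=f-2\cdot1_{U_u(f)}$. This is a height function, because no rising edge leaves $U_u(f)$. For $g\sim f$,
$$f^u\sim g\iff g=f-1\text{ on }U_u(f)\iff g(u)=f(u)-1,$$
since $f-g$ does not decrease along rising edges. Define
$$W_{u,z}(f,g)=\#\{f'\sim g:\ \chi_{u,z}(f')=1,\ (f')^u=f\}-\chi_{u,z}(f)\,1_{\{f^u\sim g\}},$$
$$W=\frac2N\sum_{u,z}W_{u,z}.$$

Fix $f$. Every $f'$ with $(f')^u=f$ has the form $f+2\cdot1_U$, and it is a neighbour of $g$ exactly when $g=f+1$ on $U$. So the first term of $W_{u,z}$ is increasing in $g$. The second term, including its sign, equals $\frac12\chi_{u,z}(f)\,(g(u)-f(u)-1)$.

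By (4), both $W-\psi(g)$ and $W+\psi(g)$ are therefore increasing in $g$. The neighbours of $f$ are closed under $\vee$ and $\wedge$, so FKG gives
$$\operatorname{Var}(W\mid f)-\operatorname{Var}(\nabla\psi\mid f)=\operatorname{Cov}(W+\nabla\psi,\,W-\nabla\psi\mid f)\ge0 .$$
Lemma 4 now yields
$$\alpha\le\mathbb EW^2. \tag{5}$$

**Step 4: the second moment.** Normalise pairs by $g(o)=0$. The variables $W_{u,z}$ have three properties.

(a) *$W_{u,z}$ has conditional mean zero given $g$ and the values of $f$ outside $B(u,R)$.* Under this conditioning, $f$ is uniform on a finite set. Draw an arrow from $f$ to $f^u$ whenever $\chi_{u,z}(f)=1$ and $f^u\sim g$. An arrow changes $f$ only inside $B(u,R)$, so it cannot enter or leave the set. The variable $W_{u,z}$ is in-degree minus out-degree, so it sums to zero over the set.

(b) *$W_{u,z}$ is determined by $g$ and the values of $f$ on $B(u,R+1)\cup\{z\}$.* For each $U\subset B(u,R)$, these values determine whether $f'=f+2\cdot1_U$ is a height function. They also determine $\chi_{u,z}(f')$, and they determine $U_u(f')$ when that indicator equals one. The case $U=\varnothing$ covers the second term of $W_{u,z}$.

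(c) *$\|W_{u,z}\|_2\le 2^b\,e^{1-\varepsilon^2|u-z|/4}$.* Indeed, $|W_{u,z}|\le2^b$, and $W_{u,z}$ vanishes outside the event in (3).

By (a) and (b), $\mathbb E[W_{u,z}W_{u',z'}]=0$ unless $|u-u'|\le2R+1$ or $|u-z'|\le R$. For given $(u',z')$, this leaves at most $2b$ values of $u$. Put $\Gamma=\max_u\sum_ze^{-\varepsilon^2|u-z|/4}$. Then (c) gives
$$\mathbb EW^2\le\frac4{N^2}\cdot N\cdot2b\cdot(e\,2^b\Gamma)^2=\frac{8e^2\,b\,4^b\,\Gamma^2}{N}.$$
The growth bound gives $b\le C_{K,d}\,\varepsilon^{-d}$ and $\Gamma\le C_{K,d}\,\varepsilon^{-2d-2}$. Together with (5), this proves Theorems 2 and 3. ∎

## 4. An exact description of one step

We now turn to Theorem 1, so $d\ge2$. As in [3], we describe height functions by periodic stepped surfaces. In place of the enclosing strips used there, we record exactly how far each surface can be translated before it meets the next.

### 4.1 Surfaces and profiles

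Let $\mathbf e=(1,\dots,1)$, $\Pi=\prod_is_i\mathbb Z$ and $\Lambda=\{v\in\Pi:\rho\cdot v=0\}$. Since $\rho\cdot\Pi=k\mathbb Z$, we can fix $\tau\in\Pi$ with $\rho\cdot\tau=k$. Then $\Pi=\Lambda\oplus\mathbb Z\tau$.

A *surface* is a nonempty proper $\Lambda$-invariant subset $A\subset\mathbb Z^d$ that is closed downwards in the coordinatewise order. As in [3, 9], we view it as a graph in the direction $\mathbf e$, by setting
$$H_A(x)=\max\{t\in\mathbb Z:x+t\mathbf e\in A\}.$$
This identifies surfaces with the $\Lambda$-periodic integer-valued functions satisfying
$$H(x+\mathbf e)=H(x)-1,\qquad H(x)-H(x+e_i)\in\{0,1\}. \tag{6}$$

The function $\gamma H_A(x)+\rho\cdot x$ is well defined on the finite group $Y=\mathbb Z^d/(\Lambda+\mathbb Z\mathbf e)$. Write it as $m(A)+\xi_A(x)$, where $\xi_A$ has average zero, and call $\xi_A$ the *profile* of $A$.

A profile determines its surface up to translation by $\mathbb Z\mathbf e$, and by (6) there are finitely many profiles. For $v\in\mathbb Z^d$,
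$$m(A+v)=m(A)+\rho\cdot v,\qquad \xi_{A+v}=\xi_A(\cdot-v).$$
In particular, the uniform law on profiles is translation invariant. For independent uniform profiles $\xi,\xi'$, define
$$\delta=\max_Y(\xi-\xi')\ge0,\qquad\bar\delta=E\delta. \tag{7}$$

### 4.2 Pairs of neighbours

Let $\mathcal N$ be the set of coordinatewise nondecreasing $h:\mathbb Z^d\to\mathbb Z$ such that $h(x+v)=h(x)+2\rho\cdot v$ for all $v\in\Pi$. Call $h$ *admissible* if $h(x+e_i)-h(x)\le2$ for all $x$ and $i$.

Take $f\sim g$ with $f(0)$ even, and lift both periodically to $\mathbb Z^d$. The functions $F=2\rho\cdot x-f$ and $F'=2\rho\cdot x-g$ are even-valued and odd-valued respectively, with increments in $\{0,2\}$. So $h=F\vee F'$ is admissible. Conversely, an admissible $h$ determines such a pair, by taking $F$ and $F'$ to be the even and odd members of $\{h-1,h\}$. This is a tilted form of Yadin's bijection; see [10].

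Thus $\mathbb P$ is the uniform law on admissible $h$ modulo $2\mathbb Z$, and $g-f=(-1)^h$.

The sets $A_j=\{h<j\}$ identify $\mathcal N$ with the sequences of surfaces satisfying
$$A_j\subset A_{j+1},\qquad A_{j+2k}=A_j+\tau .$$
The even-indexed surfaces determine $f$, and the odd-indexed surfaces determine $g$. Write $H_j,m_j,\xi_j$ for the data of $A_j$, and put
$$\delta_j=\max(\xi_j-\xi_{j+1}),\qquad y_j=\min(H_{j+1}-H_j)\in\mathbb Z_{\ge0}.$$
Both sequences have period $2k$, and
$$m_{j+1}-m_j=\delta_j+\gamma y_j .$$

Sums over $j$ in Sections 4–6 run from $0$ to $2k-1$. Set
$$\Sigma=\sum_j\delta_j,\qquad\Delta=\sum_j(-1)^j\delta_j,\qquad T=\sum_jy_j=\frac{k-\Sigma}\gamma .$$
The set $(A_{j+1}\setminus A_j)/\Lambda$ has $\sum_Y(H_{j+1}-H_j)=|Y|(m_{j+1}-m_j)/\gamma$ elements. Moreover $(A_{2k}\setminus A_0)/\Lambda$ projects bijectively onto $V$, and $m_{2k}-m_0=k$. Hence
$$M=\frac1k\sum_j(-1)^j(m_{j+1}-m_j)=\frac\Delta k+\frac\gamma k\sum_j(-1)^jy_j. \tag{8}$$
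We use (8) to define $M$ on all of $\mathcal N$.

### 4.3 Dropping admissibility

Addition of even integers and translation by $\mathbb Z\mathbf e$ both act freely on $\mathcal N$. These two groups have a common subgroup of finite index, generated by translation by $|V|\mathbf e\in\Pi$. Let $\tilde P$ be the uniform law on the quotient of $\mathcal N$ by this subgroup.

The law $\tilde P$ projects to the uniform law on each of $\mathcal N/2\mathbb Z$ and $\mathcal N/\mathbb Z\mathbf e$. In particular, $\mathbb P$ is obtained from $\tilde P$ by conditioning on admissibility.

Let $P_0$ be the law under which $\xi_0,\dots,\xi_{2k-1}$ are independent uniform profiles, extended by $\xi_{j+2k}=\xi_j(\cdot-\tau)$.

**Lemma 6.** *Under $\tilde P$, the profiles have density proportional to $\omega(\Sigma)$ with respect to $P_0$, where*
$$\omega(x)=1_{\{x\le k\}}\prod_{i=1}^{2k-1}(k-x+i\gamma).$$
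*Given the profiles, $(y_0,\dots,y_{2k-1})$ is uniform among nonnegative integer vectors with sum $T$.*

*Proof.* Choose any surfaces $A_0,\dots,A_{2k-1}$ with the given profiles, and put $A_{2k}=A_0+\tau$. The integers $y_j$, which may be negative, sum to $T=(k-\Sigma)/\gamma$. Translating $A_1,\dots,A_{2k-1}$ by multiples of $\mathbf e$ realises each integer vector with this sum exactly once.

The surfaces are nested exactly when all $y_j\ge0$. The number of such vectors is $1_{\{T\ge0\}}\binom{T+2k-1}{2k-1}$, which is proportional to $\omega(\Sigma)$. ∎

## 5. Estimates on the profiles, uniform in $k$

In Sections 5 and 6, let $w>0$ be any number such that
$$\|\delta\|_q\le qw\qquad\text{for all }q\ge1. \tag{9}$$
All constants in these two sections are absolute.

**Lemma 7.** *If $w$ is sufficiently small, then*
$$\tilde E\Sigma=2k\bar\delta+O(kw^2),\qquad\tilde E\Sigma^2=O(k^2w^2),\qquad\tilde E\Delta^2=O(kw^2).$$

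We do not assume that $kw^2$ is small, so the density in Lemma 6 need not be close to one. We compare it with an exponential tilt instead.

*Proof.* **Step 1: a zero-free region.** For complex $z_1,z_2$ of modulus at most $1/(240w)$, put
$$r_j=\exp\big((z_1+(-1)^jz_2)\delta_j\big)-1,\qquad j\in\mathbb Z/2k\mathbb Z .$$
Under $P_0$, each $\delta_j$ has the law of $\delta$. By (9) and $m^m/m!\le e^m$,
$$\|r_j\|_2\le\sum_{m\ge1}\frac{(2m/120)^m}{m!}\le\sum_{m\ge1}(e/60)^m<\frac1{20}.$$
The variable $r_j$ depends only on the profiles indexed by $j$ and $j+1$ modulo $2k$. So the even-indexed $r_j$ are independent, and so are the odd-indexed ones. By Cauchy–Schwarz, $|E_0\prod_{j\in I}r_j|\le20^{-|I|}$ for every set $I$.

For $J\subset\mathbb Z/2k\mathbb Z$, let $Z_J=E_0\prod_{j\in J}(1+r_j)$. We claim that
$$Z_J\ne0,\qquad |Z_J/Z_{J\setminus\{j\}}-1|\le\tfrac12\quad(j\in J).$$
We use the standard induction on $|J|$ for polymer models (see [11]). Expand the product, and group terms by the connected component $I$ of $j$ in the cycle. This gives
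$$Z_J-Z_{J\setminus\{j\}}=\sum_{\substack{I\text{ connected}\\ j\in I\subset J}}E_0\Big[\prod_{i\in I}r_i\Big]\,Z_{J\setminus I^+},$$
where $I^+$ is $I$ together with its neighbours.

By induction, $|Z_{J\setminus I^+}|\le2^{|I|+1}|Z_{J\setminus\{j\}}|$. At most $m$ connected sets of size $m$ contain $j$, and $\sum_{m\ge1} m\,2^{m+1}20^{-m}<\frac12$. This proves the claim.

Summing the principal logarithms of $2k$ successive ratios shows that
$$\Phi(z_1,z_2)=\log E_0e^{z_1\Sigma+z_2\Delta}$$
is analytic in the polydisc, with $|\Phi|\le2k$.

For $\lambda\in[0,4]$, let $P_\lambda$ have density proportional to $e^{-\lambda\Sigma}$ with respect to $P_0$. For small $w$, Cauchy's estimates at $(-\lambda,0)$ give
$$\operatorname{Var}_\lambda\Sigma\le Ckw^2,\qquad\operatorname{Var}_\lambda\Delta\le Ckw^2. \tag{10}$$
Shifting all profile indices by one preserves $P_0$ and $\Sigma$, and negates $\Delta$. So $E_\lambda\Delta=0$. The mean $\mu_\lambda=E_\lambda\Sigma$ has derivative $-\operatorname{Var}_\lambda\Sigma$, so
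$$2k\bar\delta-4Ckw^2\le\mu_\lambda\le2k\bar\delta\le2kw\le k/4. \tag{11}$$

**Step 2: choice of tilt.** The function $L=\log\omega$ is concave on $[0,k]$. On $[0,k/2]$ it satisfies $0\le-L'\le4$ and $|L''|\le8/k$. The continuous map $\lambda\mapsto-L'(\mu_\lambda)$ therefore has a fixed point $\lambda\in[0,4]$. Write $\mu=\mu_\lambda$ and
$$Q=e^{\lambda(\Sigma-\mu)}\,\omega(\Sigma)/\omega(\mu).$$

Concavity gives $0\le Q\le1$. We also have
$$1-Q\le16(\Sigma-\mu)^2/k .$$
For $\Sigma\le k/2$ this follows from Taylor's theorem. For $\Sigma>k/2$, the right side is at least one by (11). Hence, by (10), $E_\lambda(1-Q)=O(w^2)$, which is at most $\frac12$ for small $w$.

By Lemma 6, the profile law under $\tilde P$ has density $Q/E_\lambda Q\le2$ with respect to $P_\lambda$. The two second-moment bounds now follow from (10) and (11). Finally,
$$|\tilde E\Sigma-\mu|=\frac{|E_\lambda[(\Sigma-\mu)(1-Q)]|}{E_\lambda Q}\le2\sqrt{\operatorname{Var}_\lambda\Sigma\cdot E_\lambda(1-Q)}=O(\sqrt k\,w^2).$$
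Together with (11), this gives the estimate for $\tilde E\Sigma$. ∎

## 6. The expansion

**Proposition 8.** *If (9) holds and $w^2+k\gamma$ is sufficiently small, then*
$$(2k+1)\alpha=1-4\bar\delta+O(w^2+k\gamma).$$

*Proof.* Put $t=\gamma T/k=1-\Sigma/k$, which lies in $[0,1]$ under $\tilde P$. Lemma 7 gives
$$\tilde Et^2=1-4\bar\delta+O(w^2),\qquad\tilde P(t<\tfrac12)=O(w^2). \tag{12}$$

Let $\xi$ denote the collection of profiles. Given $\xi$, Lemma 6 shows that the sum of the even-indexed $y_j$ is beta-binomial with parameters $(T;k,k)$. The alternating sum therefore has conditional mean zero, and
$$\tilde E\Big[\Big(\sum_j(-1)^jy_j\Big)^2\,\Big|\,\xi\Big]=\frac{T(T+2k)}{2k+1}. \tag{13}$$

Let $\mathcal G$ be the event that all $y_j\ge1$. Since $\tilde P(y_j=0\mid\xi)=(2k-1)/(T+2k-1)$, for $t>0$ we have
$$\tilde P(\mathcal G^c\mid\xi)\le4k^2/T=4k\gamma/t. \tag{14}$$
By (12), it follows that $\tilde P(\mathcal G^c)=O(w^2+k\gamma)$. On $\mathcal G$ we have $A_j+\mathbf e\subset A_{j+1}$, so $h(x+\mathbf e)\le h(x)+1$. Thus every $h\in\mathcal G$ is admissible.

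**Upper bound.** By Lemma 4, $\alpha\le\mathbb EM^2\le\tilde EM^2/\tilde P(\mathcal G)$. By (8), (12), (13) and Lemma 7,
$$(2k+1)\tilde EM^2=\frac{2k+1}{k^2}\,\tilde E\Delta^2+\tilde E[t(t+2\gamma)]=1-4\bar\delta+O(w^2+\gamma).$$
This gives the upper bound.

**Lower bound.** Define
$$\theta=1_{\mathcal G}\,\frac\gamma k\sum_j(-1)^jy_j .$$
On $\mathcal G$, translate every odd-indexed surface $A_j$ by $(y_j-y_{j-1})\mathbf e$. This exchanges $y_{j-1}$ and $y_j$ for every odd $j$. It is therefore an involution of $\mathcal G$ that fixes $f$ and all profiles, and negates $\theta$. It plays the role of the rotation in [3, §5].

It follows that $\mathbb E[\theta\mid f]=0$ and $\mathbb E[\theta\Delta]=0$. Translating the even-indexed surfaces instead gives $\mathbb E[\theta\mid g]=0$. By (8), $\mathbb E[\theta M]=\mathbb E\theta^2$. Lemma 4 now yields
$$\alpha\ge\mathbb E\theta^2\ge\tilde E\theta^2,$$
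where the second inequality holds because $\theta$ vanishes on inadmissible functions.

Suppose that $t\ge4k\gamma$, so that $T\ge2k$. Given $\xi$ and $\mathcal G$, the vector $(y_j-1)_j$ is uniform among nonnegative integer vectors with sum $T-2k$. Using (13) with $T-2k$ in place of $T$, and then (14),
$$(2k+1)\tilde E[\theta^2\mid\xi]=t(t-2\gamma)\,\tilde P(\mathcal G\mid\xi)\ge(t-2\gamma)(t-4k\gamma)\ge t^2-6k\gamma .$$
If $t<4k\gamma$, the final lower bound still holds, because it is negative. Taking expectations and using (12) completes the proof. ∎

## 7. A single surface, and the proof of Theorem 1

**Lemma 9.** *If $\beta\le1$, then (9) holds with $w=C_d\sqrt\beta$.*

*Proof.* Here constants depend only on $d$. Since $\gamma\le1\le D$, we have $\gamma\le\sqrt\beta$. Let $\xi$ be a uniform profile. Profiles have average zero, so it suffices to prove $\|\max\xi-\min\xi\|_q\le Cq\sqrt\beta$. We may assume $q\ge4d$.

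*Reduction to a box.* Given $x\in\mathbb Z^d$, choose $c\in\mathbb R$ with $\rho\cdot(x+c\mathbf e)=0$. The map $v\mapsto(\rho_iv_i)_i$ sends $\Lambda$ onto the lattice defining $D$. So some $v\in\Lambda$ satisfies $\sum_i\rho_i|x_i+c-v_i|\le D$. Rounding $c$ to an integer costs at most $\gamma/2$. Hence every element of $Y$ has a representative with $\rho_i|x_i|\le2D$ for all $i$.

*Increments.* Put $\ell_i=\lceil\gamma/\rho_i\rceil$, so that $\gamma\le\ell_i\rho_i\le2\gamma$. For $v\in\mathbb Z^d$, let $\zeta(v)=\xi(\ell_1v_1,\dots,\ell_dv_d)$.

By translation invariance, the increments of $\xi$ have mean zero. So $S=H(x)-H(x+2^j\ell_ie_i)$ has mean $2^j\ell_i\rho_i/\gamma\in[2^j,2^{j+1}]$, and the corresponding increment of $\xi$ is $-\gamma(S-ES)$. The family (6) satisfies the hypotheses of Lemma 5. The second bound of that lemma, with $z=\pm1/(4\sqrt{ES})$, gives
$$\|\zeta(v+2^je_i)-\zeta(v)\|_q\le Cq\gamma\,2^{j/2}\qquad(j\ge0).$$

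*Chaining.* Choose an integer $J$ with $2D/\gamma\le2^J\le4D/\gamma$, and let $\mathcal C=[-2^J,2^J]^d\cap\mathbb Z^d$. By binary expansion, each point of $\mathcal C$ is reached from $0$ by at most $d$ axis-parallel steps of each length $2^J,\dots,2,1$. The steps of length $2^j$ join points of $\mathcal C\cap2^j\mathbb Z^d$, so there are at most $C2^{d(J-j)}$ possible such steps.

Bounding the $q$-th power of a maximum by the sum of $q$-th powers, and using $q\ge4d$, we get
$$\Big\|\max_{v\in\mathcal C}|\zeta(v)-\zeta(0)|\Big\|_q\le Cq\gamma\sum_{j=0}^J2^{(J-j)/4}\,2^{j/2}\le Cq\gamma\,2^{J/2}\le Cq\sqrt\beta .$$

Each representative $x$ lies between points $x^-\le x\le x^+$ of the grid $\{(\ell_iv_i)_i:v\in\mathcal C\}$ with $\rho\cdot(x^+-x^-)\le2d\gamma$. Since $H$ is nonincreasing,
$$\xi(x^+)-2d\gamma\le\xi(x)\le\xi(x^-)+2d\gamma .$$
As $\gamma\le\sqrt\beta$, the lemma follows. ∎

**Lemma 10.** *If $d=2$, then $\bar\delta=\frac12\sqrt{\pi\beta}+O(\gamma)$.*

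*Proof.* Put $N_1=n_1s_2/k$ and $N_0=n_2s_1/k$. The lattice $\Lambda$ is generated by
$$(N_0,-N_1)=(N_0+N_1)e_1-N_1\mathbf e .$$
So $Y$ is cyclic of order $N_0+N_1$, generated by $e_1$. By (6), the increments $\eta_i=H(ie_1)-H((i+1)e_1)$ identify profiles with binary words having $N_1$ ones and $N_0$ zeros.

Let $\eta,\eta'$ be the words of two independent uniform profiles $\xi,\xi'$. Since $E[\xi(0)-\xi'(0)]=0$,
$$\bar\delta=\gamma\,E\max_{0\le m\le N_0+N_1}\ \sum_{0\le i<m}(\eta'_i-\eta_i).$$

Let $J$ be the number of positions with $\eta_i'=1$ and $\eta_i=0$. Given $J$, the nonzero summands form a uniform simple random walk bridge of length $2J$. By the reflection principle and Stirling's formula, its expected maximum is
$$\sum_{r\ge1}\frac{\binom{2J}{J+r}}{\binom{2J}J}=\frac12\bigg(\frac{4^J}{\binom{2J}J}-1\bigg)=\frac12\sqrt{\pi J}+O(1),$$
uniformly in $J\ge0$.

The variable $J$ is hypergeometric, with
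$$EJ=\frac{N_0N_1}{N_0+N_1}=\frac{n_1n_2}{k\gamma}=\frac\beta{\gamma^2},\qquad\operatorname{Var}J\le EJ .$$
Hence $E|\sqrt J-\sqrt{EJ}|\le E|J-EJ|/\sqrt{EJ}\le1$, which proves the lemma. ∎

*Proof of Theorem 1.* By Lemma 9 we may take $w=C_d\sqrt\beta$, and then $\bar\delta\le w$. Since $k\le D$, we also have $k\gamma\le\beta$. For $\beta\le c_d$, Proposition 8 therefore gives
$$(1+2k)\alpha=1-4\bar\delta+O_d(\beta).$$
For $d=2$, Lemma 10 and the inequality $\gamma\le\beta$ turn this into (2). ∎

## References

1. E. Boissard, S. Cohen, T. Espinasse, J. Norris, *Diffusivity of a random walk on random walks*, Random Structures Algorithms 47 (2015), 267–283.
2. T. Espinasse, N. Guillotin-Plantard, P. Nadeau, *A combinatorial approach to a model of constrained random walkers*, Combin. Probab. Comput. 25 (2016), 222–235.
3. P. Lammers, *Diffusivity of a walk on fractures of a hypertorus*, Ann. Inst. H. Poincaré Probab. Statist. 59 (2023), 208–229; arXiv:1706.05690.
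4. S. Cohen, X. Bressaud, *Transition of the simple random walk on the graph of the ice-model*, arXiv:2301.02104.
5. C. Fortuin, P. Kasteleyn, J. Ginibre, *Correlation inequalities on some partially ordered sets*, Comm. Math. Phys. 22 (1971), 89–103.
6. R. Holley, *Remarks on the FKG inequalities*, Comm. Math. Phys. 36 (1974), 227–231.
7. R. Ahlswede, D. Daykin, *An inequality for the weights of two families of sets, their unions and intersections*, Z. Wahrsch. Verw. Gebiete 43 (1978), 183–185.
8. H. Cohn, N. Elkies, J. Propp, *Local statistics for random domino tilings of the Aztec diamond*, Duke Math. J. 85 (1996), 117–166.
9. P. Lammers, *A generalisation of the honeycomb dimer model to higher dimensions*, arXiv:1905.13216.
10. R. Peled, *High-dimensional Lipschitz functions are typically flat*, Ann. Probab. 45 (2017); arXiv:1005.4636.
11. A. Scott, A. Sokal, *The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma*, J. Stat. Phys. 118 (2005), 1151–1261.
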